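\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\rb}{\overline\rho}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{The imaginary quadratic fields with infinitely many\\ genuine modular QM abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

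\begin{document}
\maketitle

\begin{abstract}
Schembri found four genuine abelian surfaces with quaternionic multiplication over imaginary quadratic fields and proved that they are modular. We determine exactly which imaginary quadratic fields carry infinitely many such surfaces. They form an explicit set of density $713/1152$, and over each of them there are infinitely many genuine rational Bianchi newforms with no elliptic curve. Only finitely many other imaginary quadratic fields carry a genuine QM surface at all. With finitely many exceptions in total, the quaternion algebra of a genuine QM surface has discriminant $6$, $10$, $14$ or $22$.
\end{abstract}

\section{Introduction}

Throughout, $K$ denotes an imaginary quadratic field and $c$ its non-trivial automorphism. Write $B_D$ for the indefinite quaternion algebra over $\Q$ of discriminant $D>1$. A \emph{QM surface} over $K$ of discriminant $D$ is a geometrically simple abelian surface $A/K$ with $\End_K(A)\otimes\Q\simeq B_D$. It is \emph{modular} if $L(A/K,s)=L(f,s)^2$ for a weight 2 Bianchi newform $f$ with rational eigenvalues.

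A newform is \emph{genuine} if it is not a twist of a base change from $\Q$. We call $A$ \emph{genuine} if $A$ and $A^c$ are not isogenous over $\Qb$. This implies the condition used in \cite{Sch}, that $A$ is not a twist of the base change of a surface over $\Q$. We use it because a modular $A$ is genuine in this sense exactly when its newform is (Lemma \ref{twist}).

The main theorem of \cite{Sch} gives four genuine modular QM surfaces, of discriminants $6$ and $10$, over $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. We replace these examples by a classification. Put
\[\Phi(x)=-x^4+13x^2-128,\]
and let $\cS$ be the set of imaginary quadratic fields $K$ in which $2$ does not split and for which one of the following holds:
\begin{itemize}
\item[(a)] at least one of $3$, $5$, $11$ does not split in $K$;
\item[(b)] $K=\Q(\sqrt{\Phi(x)})$ for some $x\in\Q$.
\end{itemize}

\begin{thm}\label{main}
The genuine QM surfaces over $K$ fall into infinitely many $\Qb$-isogeny classes if and only if $K\in\cS$. More precisely:
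\begin{enumerate}
\item Over every $K\in\cS$ there are infinitely many genuine modular QM surfaces, no two of them isogenous over $\Qb$. Each of the discriminants $6,10,14,22$ occurs in such an infinite family.
\item If $K$ carries a genuine QM surface of discriminant $6$, $10$, $14$ or $22$, then $K\in\cS$. The genuine QM surfaces of all other discriminants, over all imaginary quadratic fields together, lie in finitely many $\Qb$-isogeny classes and occur over finitely many fields.
\item The imaginary quadratic fields which carry a genuine QM surface have density $713/1152$ when ordered by discriminant.
\end{enumerate}
\end{thm}

\begin{proof} See \S\ref{last}. \end{proof}

Every rational weight 2 Bianchi newform is conjectured to come from an elliptic curve or from an abelian surface with quaternionic multiplication (see \cite[\S1]{Sch}). Cremona \cite{Cre92} asked whether a genuine one always comes from an elliptic curve. Schembri's examples show that the answer is no for two fields. Theorem \ref{main} says for which fields this happens.

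\begin{cor}\label{cremona}
Over every $K\in\cS$ there are infinitely many genuine rational weight $2$ Bianchi newforms, no two of them twists of each other, which have no associated elliptic curve. If the conjecture above holds, then for all but finitely many $K\notin\cS$ every genuine rational weight $2$ newform without CM has an associated elliptic curve.
\end{cor}

Let us place this among earlier results. For a fixed $K$ of class number greater than one, Jordan \cite{Jor} showed that only finitely many $D$ occur. A bound independent of $K$ is predicted by a conjecture attributed to Coleman \cite{BFGR}, and part 2 contains it for genuine surfaces. Rotger \cite{Rot} determined the Shimura curves with infinitely many quadratic points. QM surfaces whose newforms are twists of base change are studied in \cite{CDPSV}, and the problem of telling QM surfaces from elliptic curves in \cite{Flo}. Our modularity argument applies the theorems of Caraiani and Newton \cite{CN}, which build on \cite{AKT}. A recent preprint \cite{OAI} treats all elliptic curves over imaginary quadratic fields; we do not use it.

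To bound $D$ we bound the height of a genuine point. The idea of combining rank zero quotients with Mumford's inequality for this purpose is due to Parent \cite{Par}, who obtained a conditional polynomial bound for quadratic points on $X_0(p)$. Playing a height bound against isogeny estimates is the strategy of Bilu and Parent \cite{BP}. We obtain a bound strong enough for this by writing $L(f,1)$ as a difference of two Hecke sums with positive coefficients.

We do not determine the finite exceptional set in part 2. It comes only from Shimura curves of genus at least $3$, and it may be empty. Our argument does not bound $D$ for surfaces that are not genuine.

In \S\ref{points} we study quadratic points on a fixed Shimura curve. In \S\ref{heights} we prove height inequalities that are uniform in $D$, and in \S\ref{bound} we use them to bound $D$. The modular families are constructed in \S\ref{modular}. The last section completes the proofs and gives examples.

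\section{Quadratic points on Shimura curves}\label{points}

Fix a maximal order $\cO\subset B_D$. Let $X=X_D$ be the coarse moduli curve over $\Q$ of abelian surfaces with an action of $\cO$, and let $J$ be its Jacobian. Then $X(\C)=\Gamma\backslash\mathcal H$ with $\Gamma=\cO^1/\{\pm1\}$, and $X(\R)=\emptyset$. Write $A_P$ for the surface attached to $P\in X(\Qb)$. Either $\End(A_P)=\cO$, or $P$ is a \emph{CM point} and $A_P$ is isogenous to the square of a CM elliptic curve.

We call a quadratic point $P$ \emph{genuine} if $A_P$ and $A_{P^c}$ are not isogenous. A CM point is not genuine, and neither is a point with $P^c=w_mP$ for an Atkin--Lehner involution $w_m$. Fixed points of these involutions are CM points.

A point of $X(F)$ is represented by a surface with $\cO$-action over $F$ if and only if $F$ splits $B_D$ \cite[Theorem 1.1]{Jor}. Every QM surface is $K$-isogenous to one with an action of $\cO$. So the genuine QM surfaces over $K$ of discriminant $D$ come from the genuine points of $X(K)$, for fields $K$ in which no prime dividing $D$ splits.

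The curve $X$ has genus $0$ for $D=6,10,22$, genus $1$ for $D=14,15,21,33,34,46$, genus $2$ for $D=26,38,58$, and larger genus otherwise. In genus $1$ we use the following data from \cite[\S3]{GR06} and the tables of \cite{Cre97}.
\[
\begin{array}{c|c|c|c}
D&\text{equation}&J&\#J(\Q)\\ \hline
14&y^2=\Phi(x)&14A2&6\\
15&y^2=-3x^4-82x^2-27&15A1&8\\
21&y^2=-7x^4+94x^2-343&21A2&4\\
33&y^2=-3x^4-10x^2-243&33A1&4\\
34&y^2=-3x^4+26x^3-53x^2-26x-3&34A3&2\\
46&y^2=-x^4+45x^2-512&46A2&2
\end{array}
\]
In each case exactly two Atkin--Lehner involutions have a quotient of genus $0$. One is $w_D(x,y)=(x,-y)$, and for $D\neq34$ the other is $(x,y)\mapsto(-x,y)$.

\begin{prop}\label{fixedD}
Let $D\notin\{6,10,14,22\}$. Then $X_D$ has only finitely many genuine quadratic points, and it has none if its genus is at most $2$.
\end{prop}

\begin{proof}
Let $P$ be a quadratic point.

\emph{The cases $D=34,46$.} There are only two Galois invariant divisor classes of degree $2$, and they are the fibre classes of the two involutions above. So $P+P^c\sim P+wP$ for one of them, which gives $P^c=wP$.

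\emph{The cases $D=15,21,33$.} Write the equation as $y^2=a_4x^4+a_2x^2+a_0$. If $x(P)\in\Q\cup\{\infty\}$ then $P^c=w_DP$. Otherwise let $x^2-ux+n$ be the minimal polynomial of $x(P)$, and write $y(P)=sx(P)+r$ with $r,s\in\Q$. For some $m\in\Q$,
\[a_4x^4+a_2x^2+a_0-(sx+r)^2=(x^2-ux+n)(a_4x^2+a_4ux+m).\]
Put $Z=s^2-a_4u^2$ and $k=m-a_4n$. Comparing coefficients gives $m+a_4n=a_2-Z$, $uk=2sr$ and $mn=a_0-r^2$. Hence
\[Z\bigl((Z-a_2)^2-4a_4a_0\bigr)=(s^2-a_4u^2)(k^2-4a_4r^2)=(sk-2a_4ur)^2 .\]
So $Z$ is a norm from $\Q(\sqrt{a_4})$ and is the first coordinate of a rational point on $Y^2=Z((Z-a_2)^2-4a_4a_0)$, which is a model of $J$. The non-zero first coordinates of the rational points are
\[-100,\,-80,\,-64,\,80\quad(D=15),\qquad -4,\,192\quad(D=21),\qquad -64,\,44\quad(D=33).\]
The negative ones are not norms. The numbers $80$, $192$, $44$ have odd valuation at the inert primes $5$, $3$, $11$ respectively, so they are not norms either. Thus $Z=0$, so $s=u=0$ and $P^c=(-x(P),y(P))$.

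\emph{Genus $2$.} The hyperelliptic involution $\iota$ is an Atkin--Lehner involution. The quotient $X/w_2$ is the elliptic curve $26B2$, $38B2$ or $58B2$ \cite{GR04,Rot}, and these have trivial Mordell--Weil group. Hence $1+w_2$ kills the class of $P+P^c-K_X$, where $K_X$ is a canonical divisor. So the Atkin--Lehner involution $w=\iota w_2$ fixes the class of $P+P^c$. If this class is canonical then $P^c=\iota P$. If not, it contains a single effective divisor, so $wP=P^c$ or $wP=P$. In no case is $P$ genuine.

\emph{Genus at least $3$.} We follow the method of Harris and Silverman \cite{HS}. Let $W_2\subset\operatorname{Pic}^2(X)$ be the surface of effective classes. It generates $J$, so it is not a translate of an abelian surface. By Faltings \cite{Fal}, all but finitely many of its rational points lie on finitely many translates $E\subset W_2$ of elliptic curves.

Fix such an $E$. Each $e\in E$, other than a possible hyperelliptic class, contains a unique effective divisor $Z_e$. A point of $X$ lies on only finitely many $Z_e$, since $E\not\simeq X$. By Clifford's theorem at most one class of degree $4$ has $h^0\geq3$. A general class $s\in E+E$ contains the divisors $Z_e+Z_{s-e}$, so it defines a pencil without base points. If $Z_e$ and $Z_{e'}$ have a common point, it follows that $Z_e+Z_{s-e}=Z_{e'}+Z_{s-e'}$. For general $s$ both $Z_{s-e}$ and $Z_{s-e'}$ are disjoint from $Z_e+Z_{e'}$, so $Z_e=Z_{e'}$. Therefore the $Z_e$ are fibres of a double cover $X\to E$.

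Thus all but finitely many quadratic points satisfy $P^c=wP$ for a hyperelliptic or bielliptic involution $w$. Every such involution of $X_D$ is an Atkin--Lehner involution, by Ogg \cite{Ogg} and Rotger \cite[\S2]{Rot}.
\end{proof}

The curve $X_{14}$ behaves differently because $J(\Q)$ has a point of order $3$. It has exactly two elliptic points.

\begin{lem}\label{fourteen}
\begin{enumerate}
\item If $X_{14}(K)\neq\emptyset$, then $K=\Q(\sqrt{-1})$ or $K$ satisfies \textup{(b)}.
\item If $K$ satisfies \textup{(b)}, then $7$ is inert in $K$. If also $K\neq\Q(\sqrt{-2})$, there is an involution $\tau$ of $X_{14}$ over $\Q$ which does not preserve the set of elliptic points and satisfies $\tau P=P^c$ for infinitely many $P\in X_{14}(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T\in J(\Q)$ have order $3$ and let $H$ be the fibre class of $w_{14}$. The involution $w_7(x,y)=(-x,-y)$ is translation by the rational point $T'$ of order $2$, and $w_2$ has fibre class $H+T'$.

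1. Let $P\in X_{14}(K)$. Adding $T$ to $P$ adds $2T$ to the class of $P+P^c$, so we may assume that this class is $H$ or $H+T'$. The quotient by $w_2$ is the conic $y^2=-u^2+13u-128$, which has no real point. So the class is $H$, and $x(P)\in\Q\cup\{\infty\}$.

2. We have $\Phi(x)\equiv-(x^2+4)^2\pmod 7$, and $x^2+4$ has no root modulo $7$. It follows that $-\Phi(x)$ is a non-zero square in $\Q_7$ for every $x\in\Q$. Hence $7$ is inert.

Now let $K=\Q(\sqrt{\Phi(x)})\neq\Q(\sqrt{-2})$, so that $x\neq0$. Put $P_0=(x,\sqrt{\Phi(x)})$ and $Q=P_0-P_0^c\in J(K)$. Then $Q^c=-Q$. Suppose that $Q$ has finite order. As $J$ is semistable, Galois acts on a stable subgroup of prime order trivially or by the cyclotomic character \cite[\S5.4]{Ser72}. An odd prime factor of the order of $Q$ would thus force $K=\Q(\sqrt{-3})$, in which $7$ splits. Also $J$ has no cyclic $4$-isogeny over $\Q$. So $2Q=0$ and $Q=T'$. Then $w_{14}P_0=w_7P_0$, which contradicts $x\neq0$.

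The points $P=P_0+nQ+T$ with $n\in\Z$ are therefore distinct, and $P+P^c\sim H+2T$. Let $\tau$ be the involution with this fibre class. Then $\tau w_{14}$ is a translation of order $3$, so it preserves no set of two points. Since $w_{14}$ preserves the set of elliptic points, $\tau$ does not.
\end{proof}

\section{Heights on Shimura curves}\label{heights}

In this section $D$ is large, and implied constants are absolute unless indicated. Put $V=\varphi(D)/6$ and let $\nu$ be the number of divisors of $D$. Then $X(\C)$ has hyperbolic area $2\pi V$. It has at most $2\nu$ elliptic points $z$, of orders $e_z\in\{2,3\}$.

Let $\cX$ be the coarse moduli scheme over $\Z$. It is normal, $\Q$-factorial and semistable, and it is smooth away from $D$. Let $\Lb$ be the Hodge bundle \cite[\S2.2]{YuKS}. This is $\omega_{\cX/\Z}$ twisted by the closure of $\sum_z(1-1/e_z)z$, with the metric $\|d\tau\|=2\operatorname{Im}\tau$ on $\mathcal H$. It has degree $V$, and its metric is continuous and semipositive. Let $h$ be the absolute height that it defines. We use two known formulas:
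\begin{equation}\label{yuan}
h(P)=h_{\rm Fal}(A_P)+\tfrac12\log D,\qquad \Lb^2=O(V\log D).
\end{equation}
Here $h_{\rm Fal}$ is the stable Faltings height. The first follows from \cite[Theorem 1.1]{YuKS}. The second follows from the formula of Kudla, Rapoport and Yang \cite[Theorem 1.0.5]{KRY}, which in the normalisation of \cite[Theorem 1.1]{YuMH} reads
\[\frac{\Lb^2}{2V}=-\frac{\zeta'(-1)}{\zeta(-1)}-\frac12+\sum_{p\mid D}\frac{3p-1}{4(p-1)}\log p .\]

Let $\xi$ be $1/V$ times the class of $\Lb$ on $X$, and put $P^\circ=P-\xi\in J(\Qb)\otimes\Q$. Let $\langle\,,\rangle$ be the N\'eron--Tate pairing, normalised as minus the absolute Arakelov pairing. We need a uniform form of Mumford's inequality.

\begin{prop}\label{mumford}
Let $P,Q\in X(\Qb)$ and $\varepsilon>0$.
\begin{enumerate}
\item If $P\neq Q$ then $\langle P^\circ,Q^\circ\rangle\leq\bigl(h(P)+h(Q)+O(\log^2D)\bigr)/V$.
\item $h(P)\leq3\|P^\circ\|^2+O_\varepsilon(D^\varepsilon)$.
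\end{enumerate}
\end{prop}

We first estimate the Green functions. Let $g(x,y)$ be the Green function of $X(\C)$ for the hyperbolic probability measure. It has mean zero, and singularity $-\log|u|$ in a local coordinate $u$ at $y$. Let $d$ be the hyperbolic distance on $\mathcal H$.

\begin{lem}\label{arch}
We have $g(x,y)\geq-O(\log D/V)$ and
\[g(x,y)=\sum_{\gamma\in\Gamma}\log^+\frac1{d(x,\gamma y)}+O(1).\]
\end{lem}

\begin{proof}
The group $\Gamma$ has no parabolic elements. A hyperbolic element has trace of absolute value at least $3$, so it moves every point by more than $1.9$. Two non-trivial elements moving $y$ by less than $0.4$ are thus elliptic, and their commutator is not hyperbolic. So they have the same fixed point. Hence at most three elements move $y$ by less than $0.4$, and comparing areas gives
\begin{equation}\label{count}
\#\{\gamma\in\Gamma: d(x,\gamma y)\leq R\}\ll e^R .
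\end{equation}
Let $k_t(r)>0$ be the heat kernel of $\mathcal H$ and put $K_t(x,y)=\sum_\gamma k_t(d(x,\gamma y))$. Then
\[g(x,y)=2\pi\int_0^\infty\Bigl(K_t(x,y)-\frac1{2\pi V}\Bigr)dt .\]
We have the standard estimates $k_1(r)\ll e^{-2r}$ and $2\pi\int_0^1k_t(r)\,dt=\log^+(1/r)+O(e^{-2r})$. By \eqref{count}, $K_1(x,x)\ll1$. The first non-zero eigenvalue of the Laplacian is at least $3/16$, by Selberg and Jacquet--Langlands. So the spectral expansion shows that the integrand is $O(e^{-3t/16})$ for $t\geq1$.

Splitting the integral at $t=1$ gives the second claim. For the first, split it at $t=\frac{16}3\log D$ and use $K_t\geq0$ on the initial part.
\end{proof}

For $p\mid D$ we use the \v Cerednik--Drinfeld uniformisation \cite{BC,Kur}. The dual graph $G_p$ of the geometric special fibre of $\cX$ is a quotient of the $(p+1)$-regular tree. An edge whose stabiliser has order $m$ corresponds to a node $xy=p^m$, and we give it length $m$. The vertices form two copies of the set of ideal classes of a maximal order in the definite quaternion algebra of discriminant $D/p$. A vertex $x$ has stabiliser of order $s(x)\leq12$, and $W=\sum_x1/s(x)=V/(p-1)$.

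The Hodge bundle has degree $(p-1)/s(x)$ on the component $x$. Dividing by $V$ gives the probability measure $\mu_p(x)=1/(s(x)W)$ on the vertices. As in \cite{Zh}, let $g_p$ be the Green function of the metrised graph $G_p$, defined by $\Delta g_p(x,\cdot)=\delta_x-\mu_p$ and $\int g_p(x,\cdot)\,d\mu_p=0$.

\begin{lem}\label{graph}
For all $x,y\in G_p$ we have $-O(\log D/V)\leq g_p(x,y)\leq O(1)$.
\end{lem}

\begin{proof}
Give the vertex $x$ the mass $1/s(x)$. With respect to this measure the Laplacian is $p+1-\mathsf B$, where $\mathsf B$ is the adjacency operator of the tree. The operator $\mathsf B$ is given by a Brandt matrix. So it has simple eigenvalues $\pm(p+1)$, and the others have absolute value at most $2\sqrt p$.

Put $\Lambda=\frac12(1+\mathsf B/(p+1))$, and let $\Lambda_k(x,y)\geq0$ be the kernel of $\Lambda^k$. On functions of mean zero, $\Lambda$ has norm at most $\varrho=\frac12(1+2\sqrt2/3)<1$. For vertices $x,y$ we get
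\[g_p(x,y)=\frac1{2(p+1)}\sum_{k\geq0}\Bigl(\Lambda_k(x,y)-\frac1W\Bigr),\qquad \Bigl|\Lambda_k(x,y)-\frac1W\Bigr|\leq12\varrho^k .\]
This gives the upper bound. For the lower bound use $\Lambda_k\geq0$ for the $O(\log D)$ terms with $\varrho^k>1/D$, and note that $(p+1)W\geq V$.

For $y$ inside an edge, let $\lambda_y$ be the Green function of that edge with pole $y$ and zero boundary values, extended by zero. For a vertex $y$ put $\lambda_y=0$. Then $0\leq\lambda_y\leq3$, and $g_p(x,y)-\lambda_y(x)$ is a convex combination of values of $g_p$ at pairs of vertices. So the bounds hold on all of $G_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mumford}]
Choose a number field $F$ over which $P$, $Q$, the elliptic points, and the components and nodes of the bad fibres are rational. Let $\cY$ be the minimal desingularisation of $\cX\otimes\cO_F$. At a place $v\mid p\mid D$ of ramification index $e_v$, its components are the points of $G_p$ obtained by cutting the edges into pieces of length $1/e_v$. Let $r_v(P)$ be the component met by $P$.

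Let $\widehat P$ be the arithmetic divisor consisting of the closure of $P$, the vertical divisor $\sum_v\sum_Ce_v\,g_p(r_v(P),C)\,C$, and the Green functions $g(\sigma P,\cdot)$ for $\sigma:F\to\C$. All intersection numbers will be divided by $[F:\Q]$. By construction $\widehat P-\Lb/V$ has zero curvature and degree zero on each vertical component. Since the Green functions have mean zero, $\widehat P\cdot\Lb=h(P)$, and $\widehat P\cdot\widehat Q$ is the height of $P$ with respect to $\widehat Q$. The Faltings--Hriljac formula and \eqref{yuan} give, for all $P$ and $Q$,
\begin{equation}\label{hodge}
\langle P^\circ,Q^\circ\rangle=\frac{h(P)+h(Q)+O(\log D)}V-\widehat P\cdot\widehat Q .
\end{equation}
If $P\neq Q$, their closures have non-negative intersection at the finite places. So Lemmas \ref{arch} and \ref{graph} give
\begin{equation}\label{positive}
\widehat P\cdot\widehat Q\geq-O\Bigl(\frac{\log D}V\Bigr)\Bigl(1+\sum_{p\mid D}\log p\Bigr)=-O\Bigl(\frac{\log^2D}V\Bigr).
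\end{equation}
This proves part 1.

For part 2 we claim that every $P$ satisfies
\begin{equation}\label{adj}
h(P)=-\widehat P^2+\sum_z(1-1/e_z)\,\widehat P\cdot\widehat z+O(\nu\log D).
\end{equation}
Let $\overline\omega$ be $\omega_{\cY/\cO_F}$ with the metric $\|du\|(x)=\lim_{y\to x}|u(y)-u(x)|e^{g(x,y)}$. By adjunction, and because $g_p=O(1)$, the height of $P$ with respect to $\overline\omega$ is $-\widehat P^2+O(\log D)$. It remains to compare $\Lb$ with $\overline\omega+\sum_z(1-1/e_z)\widehat z$. They have the same generic fibre.

The sheaf $\omega_{\cY/\cO_F}$ is the pullback of $\omega_{\cX/\Z}$. The closure of $z$ in $\cX\otimes\cO_F$ pulls back to its closure in $\cY$ plus $\sum_v\sum_Ce_v\lambda_{r_v(z)}(C)\,C$. So at the finite places the two sides differ by a vertical divisor over $D$ with coefficients $O(\nu e_v)$. This changes heights by $O(\nu\log D)$.

At a non-elliptic complex point $x$, the logarithm of the ratio of the two metrics is an absolute constant plus
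\[\lim_{y\to x}\bigl(g(x,y)+\log d(x,y)\bigr)-\sum_z(1-1/e_z)\,g(x,z).\]
By Lemma \ref{arch} this equals
\[\sum_{\gamma\neq1}\log^+\frac1{d(x,\gamma x)}-\sum_{\tilde z}(e_{\tilde z}-1)\log^+\frac1{d(x,\tilde z)}+O(\nu),\]
where $\tilde z$ runs over the elliptic points of $\mathcal H$. Hyperbolic elements contribute nothing, and by \eqref{count} each sum has $O(1)$ non-zero terms. Each of the $e_{\tilde z}-1$ non-trivial elements fixing $\tilde z$ satisfies $\sinh\frac12d(x,\gamma x)=\sin(\pi/e_{\tilde z})\sinh d(x,\tilde z)$. So the two sums agree up to $O(1)$. The resulting bound $O(\nu)$ extends to the elliptic points by continuity. This proves \eqref{adj}.

For an elliptic point $z$, the surface $A_z$ is the square of the elliptic curve with CM by $\Z[i]$ or $\Z[\zeta_3]$. Hence $h(z)=O(\log D)$. Taking $P=z$ in \eqref{adj} and using \eqref{positive} for the other elliptic points gives $-\widehat z^{\,2}/e_z\leq O(\nu\log D)$. By \eqref{hodge}, $\|z^\circ\|^2\ll\nu\log D$.

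Finally let $h(P)\geq0$, as we may. Substitute \eqref{hodge} into \eqref{adj} and apply the Cauchy--Schwarz inequality to $\langle P^\circ,z^\circ\rangle$. We get
\[\bigl(1-O(\nu/V)\bigr)h(P)\leq\|P^\circ\|^2+O\bigl(\nu\sqrt{\nu\log D}\bigr)\|P^\circ\|+O(\nu\log D)\leq2\|P^\circ\|^2+O(\nu^3\log D).\]
Since $\nu\ll_\varepsilon D^\varepsilon$, part 2 follows.
\end{proof}

\section{Bounding the discriminant}\label{bound}

Let $T_nP=\sum_CA_P/C$, where $C$ runs over the $\cO$-stable subgroups of order $n^2$. This correspondence has degree $\sigma_D(n)=\sum_{m\mid n,\,(m,D)=1}m$, and $T_n\xi=\sigma_D(n)\xi$. For $m\mid D$ we have $T_m=w_m$. Let $T'_n$ be the part of the sum in which $C$ contains no $A_P[k]$ with $k>1$. Then
\[T_n=\sum_{k^2\mid n}T'_{n/k^2}.\]

The Jacobian $J$ is isogenous over $\Q$ to the new part of $J_0(D)$, compatibly with Hecke operators \cite{Rib}. So $J(\Qb)\otimes\R$ is an orthogonal sum of subspaces indexed by the weight 2 newforms $f=\sum a_nq^n$ of level $\Gamma_0(D)$, and $T_n$ acts on the $f$-part by $a_n$. This includes $n=p\mid D$, because the local Jacquet--Langlands transfer of $f$ is the character sending a uniformiser to $a_p$. By Kolyvagin and Logachev \cite{KL}, the $f$-part of $J(\Q)\otimes\R$ vanishes if $L(f,1)\neq0$.

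Since $D$ has an even number of prime factors, the root number of $f$ is $-a_D$. Also $a_{nD}=a_na_D$. The functional equation therefore gives, for all $t>0$,
\begin{align}
\sum_{n\geq1}a_ne^{-2\pi nt}&=-\frac1{Dt^2}\sum_{n\geq1}a_{nD}\,e^{-2\pi n/(Dt)},\label{fricke}\\
L(f,1)&=\sum_{n\geq1}\frac{a_n}ne^{-2\pi nt}-\sum_{n\geq1}\frac{a_{nD}}ne^{-2\pi n/(Dt)}.\label{Lvalue}
\end{align}
The minus signs are what allow us to use the one-sided bound of Proposition \ref{mumford}.

\begin{prop}\label{largeD}
If $D$ is sufficiently large, then $X_D$ has no genuine quadratic point.
\end{prop}

\begin{proof}
Suppose that there are genuine quadratic points $P\in X_D(\Qb)$ for a sequence $D\to\infty$. Put $x_1=P^\circ$, $x_2=(P^c)^\circ$ and $N=\|x_1\|^2=\|x_2\|^2$.

\emph{Step 1: the height is large.} The surface $A_P$, with its endomorphisms and a principal polarisation, is defined over a field of degree at most $4$. For such surfaces Masser and W\"ustholz \cite{MW} bound the discriminant of the endomorphism ring by $O(\max(1,h_{\rm Fal})^\kappa)$, with $\kappa$ absolute. Here that ring is $\cO$, so $h(P)\gg D^\delta$ for an absolute $\delta>0$. By Proposition \ref{mumford}.2,
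\[D^\delta\ll h(P)\ll N .\]

\emph{Step 2: upper bounds for pairings.} A point $Q$ of $T_nP$ satisfies $h(Q)\leq h(P)+\log n$, by \eqref{yuan} and Faltings' isogeny inequality. As $P$ is genuine, $P^c$ does not occur in $T_nP$. As $P$ is not a CM point, $P$ occurs in $T_nP$ once if $n$ is a square and not otherwise. So Proposition \ref{mumford}.1 gives, for $j=1,2$,
\begin{align}
\langle T'_nx_1,x_j\rangle&\leq O\bigl(\sigma_D(n)(N+\log n)/V\bigr)\qquad\text{unless }n=j=1,\label{short}\\
\langle T_nx_1,x_j\rangle&\leq N\cdot\mathbf 1_{n\text{ is a square}}+O\bigl(\sigma_D(n)(N+\log n)/V\bigr).\label{long}
\end{align}
The Ramanujan bound gives $|\langle T'_nx_1,x_j\rangle|\ll n^2N$. After passing to a subsequence, all the limits
\[b_j(n)=\lim_{D\to\infty}\langle T'_nx_1,x_j\rangle/N\]
exist. We have $b_1(1)=1$, and by \eqref{short} every other $b_j(n)$ is at most $0$.

\emph{Step 3: the long sums.} We claim that there is an absolute constant $C$ such that, for each fixed $0<t\leq1$,
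\begin{align}
\limsup_{D\to\infty}\ \frac1{NDt^2}\sum_{n\geq1}\langle T_{nD}x_1,x_j\rangle e^{-2\pi n/(Dt)}&\leq C,\label{sum0}\\
\limsup_{D\to\infty}\ \frac1N\sum_{n\geq1}\frac{\langle T_{nD}x_1,x_j\rangle}ne^{-2\pi n/(Dt)}&\leq Ct.\label{sum1}
\end{align}
Apply \eqref{long}. The integer $nD$ is a square only for $n=Dk^2$, so the first term of \eqref{long} contributes $O_t(1/D)$ to both expressions. For the second term, note that $\sigma_D(nD)=\sigma_D(n)$ and
\[(N+\log nD)\,e^{-2\pi n/(Dt)}\ll N(1+n/D)\,e^{-2\pi n/(Dt)}\ll Ne^{-n/(Dt)}.\]
At most $Y\varphi(D)/D+\nu$ positive integers up to $Y$ are prime to $D$. Hence, for $Y\geq1$,
\[\sum_{n\leq Y}\sigma_D(n)\leq\sum_{k\leq Y}\frac Yk\Bigl(\frac Yk\frac{\varphi(D)}D+\nu\Bigr)\ll\frac{Y^2V}D+\nu Y\log2Y .\]
Partial summation gives
\[\sum_n\sigma_D(n)e^{-n/Y}\ll\frac{Y^2V}D+\nu Y\log2Y,\qquad \sum_n\frac{\sigma_D(n)}ne^{-n/Y}\ll\frac{YV}D+\nu\log^22Y .\]
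Take $Y=Dt$. Since $\nu\log^2D=o(V)$, the claim follows.

\emph{Step 4: the negative terms are small.} Put $\theta(t)=\sum_{k\geq1}e^{-2\pi k^2t}$, so that $\theta(t)\sim(8t)^{-1/2}$ as $t\to0$. Identity \eqref{fricke} remains true with $\langle T_nx_1,x_j\rangle$ in place of $a_n$. Divide by $N$ and let $D\to\infty$ with $t$ fixed. Dominated convergence and \eqref{sum0} give
\[\sum_{n\geq1}b_j(n)\theta(nt)\geq-C .\]
For $j=2$ no term is positive, so letting $t\to0$ shows that $b_2(n)=0$ for all $n$. For $j=1$ we get $\sum_{n\geq2}|b_1(n)|\theta(nt)\leq\theta(t)+C$. Dividing by $\theta(t)$ and letting $t\to0$ gives $\sum_{n\geq2}|b_1(n)|n^{-1/2}\leq1$. In particular
\begin{equation}\label{small}
\sum_{n\geq2}\frac{|b_1(n)|}n\leq\frac1{\sqrt2}.
\end{equation}

\emph{Step 5: the contradiction.} The element $x_1+x_2$ lies in $J(\Q)\otimes\Q$. So it is killed by the operator which acts on each $f$-part by $L(f,1)$. Expand this operator by \eqref{Lvalue} and pair with $x_1$:
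\[\sum_{n\geq1}\frac{\langle T_nx_1,x_1+x_2\rangle}ne^{-2\pi nt}=\sum_{n\geq1}\frac{\langle T_{nD}x_1,x_1+x_2\rangle}ne^{-2\pi n/(Dt)} .\]
Put $\eta(t)=\sum_{k\geq1}k^{-2}e^{-2\pi k^2t}$, a decreasing function of $t$. Divide by $N$ and let $D\to\infty$. By \eqref{sum1}, \eqref{small} and the vanishing of $b_2$,
\[2Ct\geq\sum_{n\geq1}\frac{b_1(n)}n\eta(nt)\geq\Bigl(1-\frac1{\sqrt2}\Bigr)\eta(t).\]
As $t\to0$ the left side tends to $0$ and $\eta(t)$ tends to $\zeta(2)$. This is a contradiction.
\end{proof}

\section{Galois representations and modularity}\label{modular}

Let $A$ be an abelian surface with an action of $\cO$ over a number field $F$. It has potentially good reduction everywhere. For $p\nmid D$ its $p$-adic Tate module is the sum of two copies of a representation $\rho_{A,p}:G_F\to\GL_2(\Z_p)$ with cyclotomic determinant. These form a compatible system with rational traces \cite{Jor}. Write $\rb_{A,p}$ for the reduction.

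\begin{lem}\label{twist}
Two such surfaces $A,A'$ without CM are isogenous over $\Qb$ if and only if $\rho_{A',p}\simeq\rho_{A,p}\otimes\chi$ over $\Q_p$ for some $\chi$ with $\chi^2=1$. A modular QM surface over $K$ is genuine if and only if its newform is genuine.
\end{lem}

\begin{proof}
Suppose that $A$ and $A'$ are isogenous over $\Qb$. By the Skolem--Noether theorem the $\cO$-linear homomorphisms between them form a group of rank one. Galois acts on it by the required character. The converse is Faltings' isogeny theorem.

Let $f$ be the newform of $A/K$. If $f$ is a twist of a base change, then $f^c=f\otimes\chi$, and comparing central characters gives $\chi^2=1$. So $A$ is not genuine.

Conversely, if $A$ is not genuine then $f^c=f\otimes\chi$, and $\chi\chi^c=1$ because $A$ has no CM. Complex conjugation has order two, so it follows that $\chi$ is trivial on the image of the transfer from $G_\Q$. By Tate's theorem $H^2(G_\Q,\Q/\Z)=0$, we can write $\chi=\psi/\psi^c$ with $\psi$ of finite order. Then $f\otimes\psi$ is Galois invariant, and so it is a base change.
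\end{proof}

A representation $r:G_F\to\GL_2(\F_p)$ is \emph{decomposed generic} if some prime $l\neq p$ splits completely in $F$ and, at each $v\mid l$, $r$ is unramified and the ratio of its Frobenius eigenvalues is not $l^{\pm1}$. We use the following special cases of \cite[Theorems 6.1 and 5.2]{CN}, stated for Tate modules rather than their duals.

\begin{thm}[Caraiani--Newton]\label{CN}
Let $F$ be an imaginary CM field with $\zeta_5\notin F(\sqrt5)$, and let $p\in\{3,5\}$. Let $r:G_F\to\GL_2(\F_p)$ be decomposed generic, with cyclotomic determinant and $r(G_{F(\zeta_p)})=\SL_2(\F_p)$.
\begin{enumerate}
\item Every elliptic curve $E/F$ with $E[p]\simeq r$ is modular.
\item Let $\rho:G_F\to\GL_2(\Z_p)$ be a lift of $r$ which has cyclotomic determinant, is unramified almost everywhere and is Barsotti--Tate above $p$. Suppose that $r$ arises from a cuspidal automorphic representation $\pi$ of $\PGL_2(\mathbb A_F)$ of parallel weight $2$, unramified above $p$, whose Galois representation is potentially ordinary at the same places above $p$ as $\rho$. Then $\rho$ is automorphic of parallel weight $2$.
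\end{enumerate}
\end{thm}

\begin{prop}\label{criterion}
Let $A/K$ be a QM surface with an action of $\cO$, and let $p\in\{3,5\}$ be prime to $D$. If $\rb_{A,p}(G_{K(\zeta_p)})=\SL_2(\F_p)$, then $A$ is modular.
\end{prop}

\begin{proof}
Write $\rb=\rb_{A,p}$, and let $M$ be the Galois closure over $\Q$ of the field generated by $\zeta_{15}$ and the field cut out by $\rb$. A Sylow $2$-subgroup of $\operatorname{Gal}(M/K(\zeta_p))$ maps onto a quaternion group of order $8$ under both $\rb$ and $\rb^c$. A group is not a union of two proper subgroups, so some element has image of order $4$ under both. A prime $l$ with this Frobenius element splits in $K$, is $1$ modulo $p$, and gives eigenvalue ratio $-1$ at both places. So infinitely many $l$ show that $\rb$ is decomposed generic.

Let $Y/K$ be the compactified curve of elliptic curves $E$ with a symplectic isomorphism $E[p]\simeq\rb$. It has genus $0$, so it has points over almost all completions of $K$. Choose $l$ as above such that $Y$ has points at the places above $l$. By \cite[Lemma 4.1.2]{CHT} there is a totally real solvable Galois extension $F_0/\Q$, linearly disjoint from $M$, such that $F=KF_0$ has the following properties:
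\begin{itemize}
\item $l$ splits completely in $F$, and $Y$ has points over every completion of $F$;
\item for each $v\mid p$, the surface $A$ has good reduction over $F_v$ and $\rb|_{G_{F_v}}$ is trivial;
\item for each $v\mid p$, there are elliptic curves over $F_v$ with good ordinary and with good supersingular reduction whose $p$-torsion is rational.
\end{itemize}
The field $F$ and $r=\rb|_{G_F}$ satisfy the hypotheses of Theorem \ref{CN}, and $Y_F\simeq\mathbb P^1_F$. By weak approximation there is $E/F$ with $E[p]\simeq r$ and good reduction above $p$, which is ordinary at exactly those $v\mid p$ where $A$ is. By Theorem \ref{CN}.1 it corresponds to a cuspidal representation $\pi$.

Let $v\mid p$. Varma's theorem \cite{Var}, applied to the Tate module of $E$ at a prime other than $p$, identifies the semisimplified local parameter of $\pi_v$ with that of $E$. Its Frobenius eigenvalues have equal absolute value, so the monodromy operator of $\pi_v$ is zero. Thus $\pi_v$ is unramified.

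Theorem \ref{CN}.2 now shows that $\rho_{A,p}|_{G_F}$ is automorphic. By solvable descent \cite[Proposition 6.5.13]{ACC}, $\rho_{A,p}$ comes from a weight 2 newform $f$ over $K$. It has trivial character and rational eigenvalues. Since $A$ has potentially good reduction everywhere, the argument of the previous paragraph identifies the local parameters of $f$ and $A$ at every finite place. Hence $L(A/K,s)=L(f,s)^2$.
\end{proof}

\begin{prop}\label{families}
Suppose that $K$ splits $B_D$, and that either $D\in\{6,10,22\}$, or $D=14$ and $K\neq\Q(\sqrt{-2})$ satisfies \textup{(b)}. Then there are infinitely many genuine modular QM surfaces over $K$ of discriminant $D$, no two of them isogenous over $\Qb$.
\end{prop}

\begin{proof}
Take $p=3$ if $D=10$ and $p=5$ otherwise, and put $G=\PSL_2(\F_p)$. Let $X(p)\to X$ be a geometrically connected component of the cover of level $p$. It is a $G$-cover over $\Q(\zeta_p)$, branched exactly at the elliptic points. Galois acts on the fibre over any other point $P$ through the projectivisation of $\rb_{A_P,p}$.

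We claim that for every number field $M\supset K(\zeta_p)$ there is a non-elliptic $P\in X(K)$ such that the map $G_M\to G\times G$ given by $P$ and $P^c$ is onto.

Let $D\in\{6,10,22\}$. The conic $X$ has good reduction outside $D$, and no prime dividing $D$ splits in $K$. So $X$ has points over every completion of $K$, and $X_K\simeq\mathbb P^1_K$. The Weil restriction $R$ of $X_K$ is a rational surface over $\Q$. Over $M$ it becomes $X\times X$, and $R(\Q)$ becomes the set of pairs $(P,P^c)$. The cover $X(p)\times X(p)$ is geometrically irreducible. The claim follows from Hilbert's irreducibility theorem, because a thin subset of $R(M)$ meets $R(\Q)$ in a thin set \cite[\S3.2]{Ser92}.

Let $D=14$, and take $\tau$ as in Lemma \ref{fourteen}. The covers $X(5)$ and $\tau^*X(5)$ have different branch loci, and $G$ is simple. So their normalised fibre product $Y$ is a geometrically connected $G\times G$-cover of $X$. An unramified cover of a genus one curve is geometrically abelian, whereas $G\times G$ is perfect. Hence $Y/H\to X$ is ramified for every proper subgroup $H$, and $Y/H$ has genus at least $2$. By Faltings' theorem only finitely many points of $X(M)$ lift to an $M$-point of some $Y/H$. Infinitely many $P\in X(K)$ satisfy $P^c=\tau P$, so the claim follows.

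Let $A/K$ represent a point given by the claim. No proper subgroup of $\SL_2(\F_p)$ maps onto $G$, so $\rb_{A,p}(G_{K(\zeta_p)})=\SL_2(\F_p)$. This group has no abelian subgroup of index at most $2$, so $A$ has no CM. By Proposition \ref{criterion}, $A$ is modular. The projective representations of $A$ and $A^c$ have different kernels, so $A$ is genuine by Lemma \ref{twist}.

Now repeat the construction, each time enlarging $M$ to contain the $p$-torsion fields of the surfaces already found. By Lemma \ref{twist} each new surface lies in a new $\Qb$-isogeny class.
\end{proof}

\section{Proof of the main theorem and examples}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
1. Let $K\in\cS$. If (a) holds then $K$ splits one of $B_6$, $B_{10}$, $B_{22}$. If (a) fails then (b) holds and $K\neq\Q(\sqrt{-2})$, and $K$ splits $B_{14}$ by Lemma \ref{fourteen}.2. In both cases Proposition \ref{families} applies. The examples below show that all four discriminants occur.

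2. Let $A/K$ be genuine of discriminant $D$. No prime dividing $D$ splits in $K$. If $D\in\{6,10,22\}$ this gives $K\in\cS$. If $D=14$ we also use Lemma \ref{fourteen}.1, noting that $\Q(\sqrt{-1})\in\cS$.

By Propositions \ref{fixedD} and \ref{largeD}, the curves $X_D$ for all other $D$ have only finitely many genuine quadratic points $P$ in total. A genuine surface of such a discriminant is isogenous over $\Qb$ to one of the $A_P$, and its field is $\Q(P)$. Parts 1 and 2 together give the first assertion of the theorem.

3. By parts 1 and 2 it is enough to find the density of $\cS$. The polynomial $u^2-13u+128$ has discriminant $-7^3$. So if $q$ is inert in $\Q(\sqrt{-7})$, then $\Phi(x)$ has even valuation at $q$ for all $x\in\Q$. The fields satisfying (b) are therefore unramified at all these primes, whose reciprocals have divergent sum. Hence they have density zero.

A prime $p$ splits in a proportion $p/(2p+2)$ of imaginary quadratic fields, and finitely many such conditions are independent. So $\cS$ has density
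\[\frac23\Bigl(1-\frac38\cdot\frac5{12}\cdot\frac{11}{24}\Bigr)=\frac{713}{1152}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cremona}]
By Lemma \ref{twist}, the newforms of the surfaces in Theorem \ref{main}.1 are genuine and no two are twists of each other. If the newform of $A$ had an elliptic curve $E$, then $A$ would be isogenous to $E^2$ by Faltings' theorem, which is false. The second statement follows from Lemma \ref{twist} and Theorem \ref{main}.2.
\end{proof}

We end with some fields to which Proposition \ref{families} applies. Each discriminant listed gives an infinite family of genuine modular QM surfaces.
\begin{itemize}
\item Over $\Q(\sqrt{-1})$ we can take $D=6$ or $22$, and over $\Q(\sqrt{-3})$ we can take $D=6$, $10$ or $22$. These are the fields of the four examples in \cite{Sch}.
\item Over $\Q(\sqrt{-2})$ we can take $D=10$, and over $\Q(\sqrt{-11})$ we can take $D=22$. The tables of newforms examined in \cite{Sch} contained no example over either field. The remaining field of those tables, $\Q(\sqrt{-7})$, is not in $\cS$.
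\item Over $\Q(\sqrt{-29})=\Q(\sqrt{\Phi(1)})$ we can take $D=14$. The primes $3$, $5$ and $11$ all split in this field, so condition (b) cannot be left out of the definition of $\cS$.
\end{itemize}

\end{document}
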